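\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title{Elliptic measure and the $L^1$ oscillation of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

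\begin{abstract}
The elliptic measure of an operator $-\dv A\nabla$ in the half-space is known to be an $A_\infty$ weight when the $L^q$ oscillation of $A$ on Whitney balls satisfies a square Carleson condition for some $q\geq2$. We find the exact range of exponents: the result holds for all $q\geq1$, and it fails for all $q<1$. For $q\geq 1$ we also show that, in a one-sided chord-arc domain, the $A_\infty$ property of such an operator is equivalent to the uniform rectifiability of the boundary. In the second part of the paper we characterize the bounded functions $b$ in the half-space such that $|A-\Id|\leq b$ forces the elliptic measure to be in $A_\infty$, and we determine the part of the boundary where this inequality forces the Poisson kernel to be positive.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^{n+1}$, $n\geq2$, be a one-sided chord-arc domain. This means that $\Omega$ satisfies the interior corkscrew and Harnack chain conditions and that $\partial\Omega$ is $n$-Ahlfors regular. We always assume that either $\Omega$ is bounded or $\partial\Omega$ is unbounded. We write $\sigma$ for the surface measure, and
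$$\delta(X)=\dist(X,\partial\Omega),\qquad B_X=B(X,\delta(X)/2).$$
A real measurable matrix $A$ in $\Omega$, not necessarily symmetric, is called elliptic if $|A|\leq\Lambda$ and $A\xi\cdot\xi\geq\Lambda^{-1}|\xi|^2$ for some $\Lambda\geq 1$ and all $\xi\in\R^{n+1}$. We denote by $\omega_A^X$ the elliptic measure of $-\dv A\nabla$ with pole at $X$. One says that $\omega_A\in A_\infty$ if there are $C,\theta>0$ such that
$$\frac{\omega_A^{X_0}(F)}{\omega_A^{X_0}(\Delta)}\leq C\left(\frac{\sigma(F)}{\sigma(\Delta)}\right)^\theta$$
whenever $\Delta\subset\Delta_0$ are surface balls, $X_0$ is a corkscrew point for $\Delta_0$, and $F\subset\Delta$ is a Borel set. This is equivalent to the solvability of the Dirichlet problem with data in $L^p(\sigma)$ for some $p<\infty$.

Ellipticity alone does not ensure that $\omega_A$ is absolutely continuous, even in a smooth domain (see \cite{CFK} and \cite{MM}). The classical sufficient conditions are of Carleson type. Given a function $f$ in $\Omega$, we write $f\in\CM$ if
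$$\int_{B(x,r)\cap\Omega}f(X)^2\,\frac{dX}{\delta(X)}\leq C\,r^n\quad\mbox{ for all $x\in\partial\Omega$, $r>0$.}$$
Following earlier work of Dahlberg \cite{Da}, Fefferman, Kenig and Pipher \cite{FKP} proved a perturbation theorem. In the present generality it is due to Cavero, Hofmann, Martell and Toro \cite{CHMT}.

\begin{theorema}
Let $A_0$ and $A$ be elliptic, and suppose that the function $X\mapsto\sup_{B_X}|A-A_0|$ is in $\CM$. Then $\omega_{A}\in A_\infty$ if and only if $\omega_{A_0}\in A_\infty$.
\end{theorema}

The second basic result concerns the Dahlberg--Kenig--Pipher (DKP) operators. Kenig and Pipher \cite{KP} showed that their elliptic measure is in $A_\infty$ in Lipschitz domains. The characterization below was completed by Hofmann, Martell, Mayboroda, Toro and Zhao \cite[Theorem 1.6]{HMMTZ}.

\begin{theoremb}
Let $A$ be elliptic and locally Lipschitz, with $\delta\,|\nabla A|\in L^\infty\cap\CM$. Then $\omega_A\in A_\infty$ if and only if $\partial\Omega$ is uniformly rectifiable.
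\end{theoremb}

The gradient can be replaced by an oscillation. For $0<q\leq\infty$ we set
$$\osc_qA(X)=\inf_M\left(\fint_{B_X}|A-M|^q\right)^{1/q},$$
where the infimum is over constant matrices, with the usual modification for $q=\infty$. The condition $\osc_qA\in\CM$ becomes weaker as $q$ decreases. For $q=\infty$ it is treated in \cite{DPP} and \cite{HMMTZ}. David, Li and Mayboroda \cite{DLM} introduced these numbers for finite $q$, and they called the case $q=2$ the weak DKP condition. Their estimates for the Green function, together with the work of Bortz, Toro and Zhao \cite{BTZ}, give $\omega_A\in A_\infty$ in the half-space when $\osc_2A\in\CM$. See also \cite{BES}.

The exponent $2$ is the one suggested by the energy estimate. On the other hand, it is the $L^1$ mean oscillation that appears in the Schauder theory of Dong and Kim \cite{DK} and in the small constant theorem of \cite{HMMTZ}. So one may ask for which $q$ the condition $\osc_qA\in\CM$ suffices. As far as we know, this has not been decided for any $q<2$. The next two theorems give the complete answer.

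\begin{theorem}\label{teo1}
Let $A$ be elliptic, with $\osc_qA\in\CM$ for some $q\geq1$. Then $\omega_A\in A_\infty$ if and only if $\partial\Omega$ is uniformly rectifiable.
\end{theorem}

We denote the upper half-space by $\HH=\{(x,t):x\in\R^n,\,t>0\}$.

\begin{theorem}\label{teo2}
For every $\ve>0$ there is a scalar coefficient $a$ in $\HH$, with $|a-1|\leq\ve$, such that $\osc_qa\in\CM$ for all $0<q<1$ and $\omega_a$ is singular with respect to Lebesgue measure.
\end{theorem}

Theorem \ref{teo1} will be deduced from a version of Theorem A where the supremum is replaced by the average
$$\av f(X)=\fint_{B_X}|f|.$$
Averages in $L^r$, with $r$ large depending on the ellipticity, were used before in \cite{DSU}. We reach $r=1$ by assuming that one of the two matrices is regular in the interior.

\begin{theorem}\label{teo3}
Let $A_0$ and $A$ be elliptic. Suppose that $A_0$ is locally Lipschitz, with $\delta\,|\nabla A_0|\in L^\infty$, and that $\av{A-A_0}\in\CM$. Then $\omega_{A}\in A_\infty$ if and only if $\omega_{A_0}\in A_\infty$.
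\end{theorem}

For perturbations of the Laplacian in the half-space, this is the best possible condition on the size of $A-\Id$, in the following strong sense.

\begin{theorem}\label{teo4}
Let $b:\HH\to[0,1]$ be measurable. The following are equivalent:
\begin{itemize}
\item[(a)] $\av b\in\CM$.
\item[(b)] $\omega_A\in A_\infty$ for every elliptic $A$ such that $|A-\Id|\leq C\,b$ for some constant $C$.
\item[(c)] There is $0<\ve<1$ such that $\omega_a\in A_\infty$ for every scalar $a$ with $|a-1|\leq\ve\,b$.
\end{itemize}
\end{theorem}

The closest earlier result is \cite[Theorem 4.11]{FKP}. There, operators with $\omega_A\notin A_\infty$ are constructed in the half-plane from a non-Carleson function which is essentially constant on Whitney balls. For such functions all the averages are comparable, and so the question of the exponent does not arise. In Theorem \ref{teo4}, $b$ is arbitrary.

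There is also a pointwise statement. Fix a pole in $\HH$, and let $k_A$ be the density of the absolutely continuous part of $\omega_A$ with respect to Lebesgue measure.

\begin{theorem}\label{teo5}
Let $b:\HH\to[0,1]$ be measurable, and set
$$Z=\Bigl\{x\in\R^n:\int_0^1\av b(x,t)^2\,\frac{dt}t<\infty\Bigr\}.$$
\begin{itemize}
\item[(a)] If $A$ is elliptic and $|A-\Id|\leq C\,b$, then $k_A>0$ a.e.\ in $Z$.
\item[(b)] For every $\ve>0$ there is an elliptic scalar $a$, with $|a-1|\leq\ve\,b$, such that $k_a=0$ a.e.\ in $\R^n\setminus Z$.
\end{itemize}
\end{theorem}

A typical example is the characteristic function $b$ of the set
\begin{equation}\label{eqslab}
S=\bigcup_{k\geq1}\R^n\times\bigl(2^{-k},(1+\lambda_k)2^{-k}\bigr),\qquad 0<\lambda_k\leq1.
\end{equation}
By Theorem \ref{teo4}, arbitrary elliptic changes of the Laplacian in $S$ preserve the $A_\infty$ property if and only if $\sum_k\lambda_k^2<\infty$. By contrast, the coefficient $1+\chi_S$ with $\lambda_k=1/k$ does not satisfy the weak DKP condition, because $\sum_k\lambda_k=\infty$.

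The proof of Theorem \ref{teo3} follows the scheme of \cite{CHMT}, which consists in proving Carleson measure estimates for bounded solutions by integrating by parts against a Green function. The new ingredient is Lemma \ref{lemkey}. It says that the gradient of a solution cannot concentrate on the set where its matrix differs from a Lipschitz one. For the converse results we choose the sign of the perturbation at random in each Whitney box, and we estimate from below the effect of changing one sign.

\section{Proof of Theorem \ref{teo3}}\label{sec2}

We will use the following result from \cite[Theorem 1.1]{CHMT}.

\begin{theoremc}
Let $A$ be elliptic. Then $\omega_A\in A_\infty$ if and only if there is a constant $C$ such that every solution of $\dv A\nabla u=0$ in $\Omega$ with $|u|\leq1$ satisfies
$$\int_{B(x,r)\cap\Omega}|\nabla u|^2\,\delta\,dX\leq C\,r^n\quad\mbox{ for all $x\in\partial\Omega$, $r>0$.}$$
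\end{theoremc}

We also need two lemmas, whose proofs are given at the end of the section. The first one is the main estimate.

\begin{lemma}\label{lemkey}
Let $B$ be a ball of radius $r$, and let $A_0,A$ be elliptic in $2B$ with constant $\Lambda$. Suppose that $A_0$ is Lipschitz, with $r|\nabla A_0|\leq\Lambda$. If $u\in W^{1,2}(2B)$ solves $\dv A\nabla u=0$, then
$$\fint_B|A-A_0|\,|\nabla u|\leq C(n,\Lambda)\left(\fint_{2B}|A-A_0|\right)\left(\fint_{2B}|\nabla u|^2\right)^{1/2}.$$
\end{lemma}

Let $\DD$ be a lattice of dyadic cubes in $\partial\Omega$, as in \cite[Section 2]{CHMT}. We write $\ell(Q)$ for the side length of $Q$ and $x_Q$ for its center. The second lemma is a well known variant of the John--Nirenberg inequality.

\begin{lemma}\label{lemtr}
Let $Q_0\in\DD$, and let $\mu,\nu$ be finite measures which are positive on the subcubes of $Q_0$. Suppose that for some $\eta,\theta\in(0,1)$, all cubes $Q\subset Q_0$, and all Borel sets $F\subset Q$,
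$$\mu(F)\leq\eta\,\mu(Q)\quad\Longrightarrow\quad\nu(F)\leq\theta\,\nu(Q).$$
If $c_P\geq0$ and $\sum_{P\subset Q}c_P\,\mu(P)\leq M\mu(Q)$ for all $Q\subset Q_0$, then
$$\sum_{P\subset Q}c_P\,\nu(P)\leq\frac M{\eta(1-\theta)}\,\nu(Q)\quad\mbox{ for all $Q\subset Q_0$.}$$
\end{lemma}

Consider a Whitney covering of $\Omega$ by balls $B_i=B(X_i,r_i)$, with $r_i=\delta(X_i)/100$, such that the balls $10B_i$ have bounded overlap. Note that
\begin{equation}\label{eqwh}
10B_i\subset B_X\quad\mbox{ for all $X\in 2B_i$.}
\end{equation}
For each $i$, choose $Q_i\in\DD$ with $\ell(Q_i)\approx r_i$ which contains a point of $\partial\Omega$ nearest to $X_i$. Each cube is chosen a bounded number of times. Set
$$m_i=\fint_{2B_i}|A-A_0|.$$
By \eqref{eqwh}, $m_i\lesssim\av{A-A_0}$ in $B_i$. Thus
\begin{equation}\label{eqmi}
\sum_{i:Q_i\subset Q}m_i^2\,\sigma(Q_i)\lesssim\sigma(Q)\quad\mbox{ for all $Q\in\DD$.}
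\end{equation}
The assumption $\av{A-A_0}\in\CM$ will be used only through \eqref{eqmi}.

We prove both implications at once. Let $A_1,A_2$ be the matrices $A_0,A$, in either order, and assume that $\omega_{A_1}\in A_\infty$. Let $u$ solve $\dv A_2\nabla u=0$, with $|u|\leq1$, and denote
$$d_i=r_i\left(\fint_{2B_i}|\nabla u|^2\right)^{1/2}.$$
By Caccioppoli's inequality, $d_i\lesssim1$. In view of Theorem C, it suffices to show that
\begin{equation}\label{eqgoal}
\sum_{i:Q_i\subset Q_0}d_i^2\,\sigma(Q_i)\lesssim\sigma(Q_0)
\end{equation}
for the cubes $Q_0$ with $\ell(Q_0)\leq c\diam\partial\Omega$, where $c>0$ is a small constant. Indeed, only a bounded number of indices $i$ satisfy $\ell(Q_i)>c\diam\partial\Omega$.

Fix $Q_0$, and let $X_0$ be a corkscrew point for the surface ball with center $x_{Q_0}$ and radius $K\ell(Q_0)$. We take $K$ so large that all the balls and cubes below lie well inside $B(x_{Q_0},\delta(X_0)/2)$. Let $\omega=\omega_{A_1}^{X_0}$, and let $G=G_{A_1}(X_0,\cdot)$ be the Green function, which solves $\dv A_1^T\nabla G=0$ away from $X_0$. In this region $\omega$ is doubling and, by the estimate of Caffarelli, Fabes, Mortola and Salsa (see \cite{CFMS} and \cite[Section 2]{CHMT}) and Caccioppoli's inequality,
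\begin{equation}\label{eqG}
G\approx\frac{\omega(Q_i)}{r_i^{n-1}}\;\mbox{ in $4B_i$},\qquad\left(\fint_{2B_i}|\nabla G|^2\right)^{1/2}\lesssim\frac{\omega(Q_i)}{r_i^{n}}.
\end{equation}
Moreover, by the $A_\infty$ condition, Lemma \ref{lemtr} applies there with $(\mu,\nu)=(\sigma,\omega)$ and, taking complements, with $(\mu,\nu)=(\omega,\sigma)$. So \eqref{eqgoal} will follow from
\begin{equation}\label{eqgoal2}
\sum_{i:Q_i\subset Q}d_i^2\,\omega(Q_i)\lesssim\omega(Q)\quad\mbox{ for all $Q\subset Q_0$.}
\end{equation}

Given $Q\subset Q_0$, let $B_Q=B(x_Q,C\ell(Q))$ be a ball containing all the $B_i$ with $Q_i\subset Q$. For small $\tau>0$, set $\Psi=\varphi\cdot\chi(\delta/\tau)$. Here $\varphi$ and $\chi$ are smooth with values in $[0,1]$; the function $\varphi$ equals $1$ in $B_Q$, is supported in $2B_Q$, and satisfies $|\nabla\varphi|\lesssim1/\ell(Q)$; and $\chi$ equals $0$ in $[0,1]$ and $1$ in $[2,\infty)$. The sums below run over the finitely many $i$ such that $2B_i$ meets the support of $\Psi$. Denote
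$$\psi_i=\sup_{2B_i}\Psi,\qquad\theta_i=r_i\,\sup_{2B_i}|\nabla\Psi|.$$
The cubes $Q_i$ in question are contained in a bounded number of cubes of size comparable to $\ell(Q)$, at distance $\lesssim\ell(Q)$ from $Q$. Further, $\theta_i\lesssim r_i/\ell(Q)$ unless $r_i\approx\tau$, in which case $\theta_i\lesssim1$. Summing over each generation and using the doubling property, we get the first of the estimates
\begin{equation}\label{eqtwo}
\sum_i\theta_i\,\omega(Q_i)\lesssim\omega(Q),\qquad\sum_im_i^2\,\omega(Q_i)\lesssim\omega(Q).
\end{equation}
The second one follows from \eqref{eqmi}, Lemma \ref{lemtr}, and the doubling property.

Now we test the equation of $u$ with $uG\Psi$, and the equation of $G$ with $u^2\Psi$. This gives
\begin{align}\label{eqparts}
\int (A_2\nabla u\cdot\nabla u)\,G\,\Psi&=\int u\,\Psi\,(A_1-A_2)\nabla u\cdot\nabla G\\
&\quad+\frac12\int u^2A_1\nabla\Psi\cdot\nabla G-\int u\,G\,A_2\nabla u\cdot\nabla\Psi.\nonumber
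\end{align}
By \eqref{eqG} and the bound $d_i\lesssim1$, the last two integrals are at most $C\sum_i\theta_i\,\omega(Q_i)\lesssim\omega(Q)$ in absolute value. Concerning the first one on the right, we claim that
\begin{equation}\label{eqclaim}
\int_{B_i}|A-A_0|\,|\nabla u|\,|\nabla G|\lesssim m_i\,d_i\,\omega(Q_i).
\end{equation}
If $A_1=A_0$, then $|\nabla G|\lesssim\omega(Q_i)/r_i^n$ in $B_i$ by the interior Schauder estimates, and we apply Lemma \ref{lemkey} to $u$. If $A_2=A_0$, then $|\nabla u|\lesssim d_i/r_i$ in $B_i$, and we apply Lemma \ref{lemkey} to $G$, with the transposed matrices. In both cases \eqref{eqclaim} follows.

Let $\Sigma=\sum_i\psi_i\,d_i^2\,\omega(Q_i)$. Since $\psi_i\leq\Psi+4\theta_i$ in $2B_i$, from \eqref{eqG}--\eqref{eqclaim} and the Cauchy--Schwarz inequality we deduce
$$\Sigma\lesssim\int|\nabla u|^2\,G\,\Psi+\omega(Q)\lesssim\sum_i\psi_i\,m_i\,d_i\,\omega(Q_i)+\omega(Q)\lesssim\Sigma^{1/2}\omega(Q)^{1/2}+\omega(Q).$$
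As $\Sigma$ is finite, $\Sigma\lesssim\omega(Q)$. Letting $\tau\to0$ we obtain \eqref{eqgoal2}. It remains to prove the two lemmas.

\medskip
\noindent{\bf Proof of Lemma \ref{lemkey}.}
We may assume that $B$ is the unit ball and that $\|\nabla u\|_{L^2(2B)}=1$. Write $E=A-A_0$ and $m=\int_{2B}|E|$. Since $E$ is bounded,
$$\|E\|_{L^2(2B)}\lesssim m^{1/2}.$$
Let $h$ be the solution of $\dv A_0\nabla h=0$ in $2B$ such that $w=u-h\in W_0^{1,2}(2B)$. Then $\|\nabla h\|_{L^2(2B)}\lesssim1$, and so $|\nabla h|\lesssim1$ in $B'=\frac32B$ by the interior Schauder estimates. The function $w$ satisfies the two equations
\begin{equation}\label{eqw}
\dv A_0\nabla w=-\dv(E\nabla u),\qquad\dv A\nabla w=-\dv(E\nabla h).
\end{equation}

We use the first one to estimate $w$ in $L^1$. Let $\zeta\in W_0^{1,2}(2B)$ solve $-\dv A_0^T\nabla\zeta=\sgn w$. By the global Schauder estimates \cite[Theorems 8.33 and 8.34]{GT} and the maximum principle, $|\nabla\zeta|\lesssim1$ in $2B$. Hence
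$$\int_{2B}|w|=\int_{2B}A_0\nabla w\cdot\nabla\zeta=-\int_{2B}E\nabla u\cdot\nabla\zeta\lesssim\|E\|_{L^2(2B)}\lesssim m^{1/2}.$$

We use the second one to estimate $\nabla w$. Split $w=w_1+w_2$ in $B'$, where $w_1\in W_0^{1,2}(B')$ solves $\dv A\nabla w_1=-\dv(E\nabla h)$. As $\nabla h$ is bounded in $B'$, we have $\|w_1\|_{W^{1,2}(B')}\lesssim m^{1/2}$. Therefore $\|w_2\|_{L^1(B')}\lesssim m^{1/2}$. Since $\dv A\nabla w_2=0$ in $B'$, Caccioppoli's inequality and Moser's local boundedness estimate yield
$$\|\nabla w_2\|_{L^2(B)}\lesssim\|w_2\|_{L^\infty(\frac54B)}\lesssim\|w_2\|_{L^1(B')}\lesssim m^{1/2}.$$
So $\|\nabla w\|_{L^2(B)}\lesssim m^{1/2}$, and finally
$$\int_B|E|\,|\nabla u|\leq m\,\|\nabla h\|_{L^\infty(B)}+\|E\|_{L^2(B)}\|\nabla w\|_{L^2(B)}\lesssim m.$$

\medskip
\noindent{\bf Proof of Lemma \ref{lemtr}.}
We may assume that only finitely many $c_P$ are nonzero. Then the best constant $M'$ in the conclusion is finite. Given $Q$, consider the maximal cubes $P_j\subset Q$ such that $\sum_{P_j\subset P\subset Q}c_P>M/\eta$. By Chebyshev's inequality, $\mu(\bigcup_jP_j)\leq\eta\,\mu(Q)$, and so $\nu(\bigcup_jP_j)\leq\theta\,\nu(Q)$. The cubes contained in some $P_j$ contribute at most $M'\theta\,\nu(Q)$ to $\sum_{P\subset Q}c_P\,\nu(P)$, and the other ones at most $(M/\eta)\,\nu(Q)$. Thus $M'\leq\theta M'+M/\eta$.

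\section{Proof of Theorem \ref{teo1}}

By H\"older's inequality we may assume that $q=1$. We smooth $A$ at the Whitney scale, as in \cite{DPP}. Let $\{\varphi_i\}$ be a smooth partition of unity subordinate to the balls $2B_i$, with $\varphi_i\geq0$ and $|\nabla\varphi_i|\lesssim1/r_i$, and set
$$M_i=\fint_{2B_i}A,\qquad A_0=\sum_i\varphi_i\,M_i.$$
The matrix $A_0$ is elliptic, by convexity.

Fix $X\in B_i$, and let $M$ attain the infimum in the definition of $\osc_1A(X)$. If $2B_j$ meets $2B_i$, then $r_j\approx r_i$ and $2B_j\subset10B_i\subset B_X$. Hence $|M_j-M|\lesssim\osc_1A(X)$. Writing $A_0-M=\sum_j\varphi_j(M_j-M)$, we get
$$|A_0-M|+r_i\,|\nabla A_0|\lesssim\osc_1A(X)\quad\mbox{ in $2B_i$.}$$
This has two consequences. First, $\delta\,|\nabla A_0|\lesssim\osc_1A$, so that Theorem B applies to $A_0$. Second,
$$m_i=\fint_{2B_i}|A-A_0|\lesssim\osc_1A(X)\quad\mbox{ for all $X\in B_i$,}$$
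so that \eqref{eqmi} holds. By the preceding section, $\omega_A\in A_\infty$ if and only if $\omega_{A_0}\in A_\infty$. By Theorem B, the latter happens if and only if $\partial\Omega$ is uniformly rectifiable.

\section{Perturbations of the Laplacian with a given majorant}

In this section $\Omega=\HH$, $\DD$ is the usual dyadic lattice of $\R^n$, and $b:\HH\to[0,1]$ is measurable. For the basic properties of elliptic measures and Green functions, including Fatou's theorem, we refer to \cite{CFMS} and \cite{Ke}.

\subsection{Preliminaries}

For $Q\in\DD$ we denote
$$W_Q=Q\times\bigl(\tfrac12\ell(Q),\ell(Q)\bigr],\qquad W_Q^*=\operatorname{int}(3Q)\times\bigl(\tfrac14\ell(Q),2\ell(Q)\bigr),\qquad b_Q=\fint_{W_Q}b.$$
Each ball $B_X$ is covered by a bounded number of boxes $W_Q$, and each $W_Q$ by a bounded number of the balls $B_i$, all of comparable size. So, by \eqref{eqwh}, $\av b\in\CM$ if and only if
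\begin{equation}\label{eqdy}
\sum_{Q\subset P}b_Q^2\,|Q|\leq C\,|P|\quad\mbox{ for all $P\in\DD$.}
\end{equation}
To discretize the set $Z$ we use a standard change of aperture.

\begin{lemma}\label{lemap}
Let $C\geq1$ and $c>0$. For each $Q\in\DD$ with $\ell(Q)\leq1$, let $c_Q\geq0$, and let $S_Q\subset CQ$ be measurable with $|S_Q|\geq c\,|Q|$. Then, up to a null set, $\sum_Qc_Q\chi_{S_Q}$ and $\sum_Qc_Q\chi_{CQ}$ converge at the same points.
\end{lemma}

\begin{proof}
Let $F$ be a bounded set where the first sum is bounded. Call $Q$ good if $|S_Q\cap F|\geq c|Q|/2$. Integrating over $F$, we see that $\sum_{Q\text{ good}}c_Q|Q|<\infty$. Hence $\sum_{Q\text{ good}}c_Q\chi_{CQ}<\infty$ a.e. If $x$ is a density point of $F$, then all but finitely many of the cubes with $x\in CQ$ are good.
\end{proof}

The integral in the definition of $Z$ is at most $C+C\sum_{\ell(Q)\leq1}b_Q^2\chi_{CQ}(x)$. In the other direction, each $W_Q$ meets a ball $B_i$ where $\av b\gtrsim b_Q$. Taking as $S_Q$ the vertical projection of $\frac12B_i$, we deduce from Lemma \ref{lemap} that, for any fixed $C\geq1$ and up to a null set,
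\begin{equation}\label{eqZ}
Z=\Bigl\{x:\sum_{\ell(Q)\leq1}b_Q^2\,\chi_{CQ}(x)<\infty\Bigr\}.
\end{equation}

Next we select a separated family $\FF\subset\DD$. For $k=0,1,\ldots$, in this order, consider the cubes with $2^{-k-1}<b_Q\leq2^{-k}$ such that $W_Q^*$ does not meet the boxes $W_{Q'}^*$ already selected. Among them, select a maximal family whose boxes $W_Q^*$ are pairwise disjoint. The resulting family $\FF$ has two properties:
\begin{itemize}
\item[(F1)] The boxes $W_Q^*$, $Q\in\FF$, are pairwise disjoint.
\item[(F2)] If $b_Q>0$, there is $Q'\in\FF$ with $W_Q^*\cap W_{Q'}^*\neq\varnothing$ and $b_{Q'}\geq b_Q/2$.
\end{itemize}
Each $Q'$ appears in (F2) for a bounded number of cubes $Q$.

Given $R'\in\DD$ with parent $R$, let $H_{R'}$ be the Poisson extension of $\chi_{R'}-2^{-n}\chi_R$.

\begin{lemma}\label{lemhaar}
For every $Q\in\DD$ there is a dyadic cube $R_Q'$, with parent $R_Q\subset Q$ and $\ell(R_Q)\geq c\,\ell(Q)$, such that
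$$\fint_{W_Q}b\,|\partial_tH_{R_Q'}|\geq c\,\frac{b_Q}{\ell(Q)}.$$
The constant $c>0$ depends only on $n$.
\end{lemma}

\begin{proof}
We may assume that $Q=[0,1)^n$. Let $p_t$ be the Poisson kernel, and fix $(x,t)\in\overline{W_Q}$. Suppose that $\partial_tH_{R'}(x,t)=0$ for all $R'\subsetneq Q$. Then $y\mapsto\partial_tp_t(x-y)$ has the same mean over all the dyadic subcubes of $Q$, and so it is constant in $Q$. This is impossible, since it is a nonconstant real analytic function in $\R^n$. By compactness, there is a finite family of cubes $R'\subsetneq Q$, independent of $b$, such that $\sum_{R'}|\partial_tH_{R'}|\geq c$ in $\overline{W_Q}$. One of them satisfies the required estimate.
\end{proof}

For $Q\in\FF$, let $s_Q=\chi_{W_Q}\sgn\partial_tH_{R_Q'}$. Given $0<\ve\leq1/2$ and $\xi\in\{-1,1\}^\FF$, we define
$$a_\xi=1+\ve\,b\sum_{Q\in\FF}\xi_Q\,s_Q,$$
so that $|a_\xi-1|\leq\ve\,b$. We write $\omega_\xi$ for the elliptic measure of $a_\xi$, and $\PP$ for the uniform product probability on $\{-1,1\}^\FF$. For $\phi\in C_c(\R^n)$, the map $\xi\mapsto\int\phi\,d\omega_\xi^X$ is continuous, by the De Giorgi--Nash estimates up to the boundary and the uniqueness of bounded solutions. Hence $\xi\mapsto\omega_\xi^X(F)$ is measurable for every Borel set $F$.

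Suppose that $a,a'$ are elliptic scalar coefficients which agree outside a compact subset of $\HH\setminus\{X_0\}$. Let $v,v'$ be the corresponding solutions with the same bounded Borel boundary datum. Then
\begin{equation}\label{eqres}
v'(X_0)-v(X_0)=-\int_\HH(a'-a)\,\nabla v\cdot\nabla G_{a'}(X_0,\cdot).
\end{equation}
For data in $C_c(\R^n)$ this is Green's representation formula for $v'-v$. The general case follows by a monotone class argument, because uniformly bounded solutions which converge pointwise also converge in $W^{1,2}_{\rm loc}$. In particular, $\omega_a$ and $\omega_{a'}$ have the same null sets.

\subsection{The effect of changing one sign}

Given a pole $X_0\in\HH$ and $Q\in\FF$, set
$$\rho_Q(\xi)=\frac{\omega_\xi^{X_0}(R_Q')}{\omega_\xi^{X_0}(R_Q)}.$$

\begin{lemma}\label{lemflip}
There are $\ve_0,K,c_0>0$, depending only on $n$, with the following property. If $\ve\leq\ve_0$, $Q\in\FF$, $\dist(X_0,Q)\geq K\ell(Q)$, and $\xi,\xi'$ differ exactly in the coordinate $Q$, then
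$$|\rho_Q(\xi)-\rho_Q(\xi')|\geq2c_0\,\ve\,b_Q.$$
\end{lemma}

\begin{proof}
We may assume that $Q=[0,1)^n$, $\xi_Q=-1$, and $\xi_Q'=1$. We drop the index $Q$ from $W_Q$, $W_Q^*$, $R_Q$, $R_Q'$ and $s_Q$. We write $H=H_{R'}$, and we let $a,\omega,\rho$ and $a',\omega',\rho'$ correspond to $\xi$ and $\xi'$, with the pole at $X_0$.

Let $v$ and $v'$ be the solutions for $a$ and $a'$ with datum $\chi_{R'}-\rho\,\chi_R$. Then $v(X_0)=0$ and $v'(X_0)=(\rho'-\rho)\,\omega'(R)$. Setting
$$g=\frac{|R|}{\omega'(R)}\,G_{a'}(X_0,\cdot),$$
we obtain from \eqref{eqres}
\begin{equation}\label{eqrho}
(\rho-\rho')\,|R|=2\ve\int_Ws\,b\,\nabla v\cdot\nabla g.
\end{equation}

Below, $o(1)$ denotes a quantity which tends to $0$ as $\ve\to0$ and $K\to\infty$, uniformly in $b$, $\xi$ and $X_0$. We claim that
\begin{equation}\label{eqconv}
g=t+o(1)\quad\mbox{ and }\quad v=H+o(1)\quad\mbox{ uniformly in $\overline{W^*}$.}
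\end{equation}
It is enough to check this along a subsequence of an arbitrary sequence of configurations with $\ve\to0$ and $K\to\infty$. We may assume that $R'$ is fixed, as it belongs to a finite family. The functions $g$ are positive solutions in half-balls which exhaust $\HH$, they vanish on $\partial\HH$, and $g(0,1)\approx1$. By the Harnack, Carleson, H\"older and Caccioppoli estimates, a subsequence converges uniformly, and weakly in $W^{1,2}$, on bounded subsets of $\HH$. The limit is a positive harmonic function vanishing on $\partial\HH$, and so it equals $\lambda t$ for some $\lambda>0$. For $\Phi\in C_c^\infty(\R^{n+1})$ we have, once $X_0$ is outside its support,
$$\frac{|R|}{\omega'(R)}\int\Phi\,d\omega'=-\int_\HH a'\,\nabla g\cdot\nabla\Phi\;\longrightarrow\;\lambda\int_{\R^n}\Phi(x,0)\,dx.$$
Thus $|R|\,\omega'/\omega'(R)$ converges weakly to $\lambda\,dx$. Evaluating on $R$, whose boundary has zero Lebesgue measure, we get $\lambda=1$. The same argument applied to $a$ shows that $\rho\to2^{-n}$. Finally, the $a$-solution with a given datum in $C_c(\R^n)$ converges to the Poisson extension of that datum, again by compactness and uniqueness. So $\omega_a^X$ converges weakly to harmonic measure for each $X\in\HH$, and hence $v\to H$ pointwise. By equicontinuity the convergence is uniform in $\overline{W^*}$. This proves \eqref{eqconv}.

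Let $h_v$ and $h_g$ be the harmonic functions in $W^*$ with the same boundary values as $v$ and $g$. By \eqref{eqconv}, the maximum principle and interior estimates,
$$\nabla h_v=\nabla H+o(1),\qquad\nabla h_g=e_{n+1}+o(1)\qquad\mbox{ uniformly in $W$.}$$
By (F1), $|a-1|\leq\ve\,b\,\chi_W$ in $W^*$. Since $\dv a\nabla(v-h_v)=-\dv((a-1)\nabla h_v)$ there, the energy estimate gives
$$\|\nabla(v-h_v)\|_{L^2(W^*)}\lesssim\ve\,\|b\|_{L^2(W)}\lesssim\ve\,b_Q^{1/2}.$$
The same holds for $g-h_g$. Therefore, by the Cauchy--Schwarz inequality and Lemma \ref{lemhaar},
$$\int_Ws\,b\,\nabla v\cdot\nabla g=\int_Ws\,b\,\nabla h_v\cdot\nabla h_g+O(\ve\,b_Q)=\int_Wb\,|\partial_tH|+o(1)\,b_Q\gtrsim b_Q,$$
if $\ve$ is small and $K$ is large. Together with \eqref{eqrho}, this proves the lemma.
\end{proof}

From now on we assume that $\ve\leq\ve_0$. Consider the event
$$\EE_Q=\bigl\{\xi:|\rho_Q(\xi)-2^{-n}|\geq c_0\,\ve\,b_Q\bigr\}.$$
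If $\dist(X_0,Q)\geq K\ell(Q)$, then by Lemma \ref{lemflip} it contains at least one of any two points which differ exactly in the coordinate $Q$. So $\PP(\EE_Q)\geq1/2$. Consequently, for any finite family of such cubes and any weights $w_Q\geq0$,
\begin{equation}\label{eqthird}
\PP\Bigl(\sum_Qw_Q\,\chi_{\EE_Q}\geq\frac14\sum_Qw_Q\Bigr)\geq\frac13.
\end{equation}
Indeed, the random sum is at most $\sum_Qw_Q$, and its mean is at least one half of this. No independence is needed.

For $R\in\DD$ and each child $R'$ of $R$, denote
$$p(R')=2^n\,\frac{\omega_\xi^{X_0}(R')}{\omega_\xi^{X_0}(R)},\qquad V_\xi(R)=\sum_{R'\text{ child of }R}(p(R')-1)^2.$$
The numbers $p(R')$ lie in $(0,2^n]$ and their mean is $1$. Hence
\begin{equation}\label{eqconc}
-2^{-n}\sum_{R'}\log p(R')\geq c\,V_\xi(R),\qquad\gamma(R):=2^{-n}\sum_{R'}p(R')^{1/2}\leq1-c\,V_\xi(R).
\end{equation}
Observe also that
\begin{equation}\label{eqV}
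V_\xi(R_Q)\geq c_0^2\,\ve^2\,b_Q^2\quad\mbox{ if $\xi\in\EE_Q$,}
\end{equation}
and that a given cube equals $R_Q$ for a bounded number of cubes $Q$.

\subsection{Proof of Theorem \ref{teo4}}

Theorem \ref{teo3}, with $A_0=\Id$, shows that (a) implies (b). Clearly (b) implies (c). Suppose now that (a) fails. We will show that (c) fails for every $\ve\leq\ve_0$, and hence for every $\ve$.

By \eqref{eqdy} and (F2), for each $j\geq1$ there are a cube $P_j\in\DD$ and a finite family $\FF_j\subset\FF$ of subcubes of $P_j$ such that
$$\sum_{Q\in\FF_j}b_Q^2\,|Q|\geq j\,|P_j|.$$
When dealing with $P_j$ we place the pole $X_0$ at height $K\ell(P_j)$ above the center of $P_j$. By \eqref{eqthird} and \eqref{eqV}, with probability at least $1/3$ we have
\begin{equation}\label{eqbig}
\sum_{R\subset P_j}V_\xi(R)\,|R|\geq c\,\ve^2j\,|P_j|.
\end{equation}
So there is some $\xi$ for which \eqref{eqbig} holds for infinitely many $j$.

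On the other hand, if $\omega_\xi\in A_\infty$, then these sums are at most $C|P_j|$. This is the easy half of the summation criterion in \cite{FKP} and \cite{Bu}, and we recall the argument. Let $k=d\omega_\xi^{X_0}/dx$, and let $k_m$ be obtained by averaging $k$ over the subcubes of $P_j$ with side length $2^{-m}\ell(P_j)$. By the first inequality in \eqref{eqconc}, a telescoping sum, and Jensen's inequality,
$$\frac c{|P_j|}\sum_{\substack{R\subset P_j\\ \ell(R)>2^{-m}\ell(P_j)}}V_\xi(R)\,|R|\leq\log\fint_{P_j}k-\fint_{P_j}\log k_m\leq\log\fint_{P_j}k-\fint_{P_j}\log k.$$
For $\omega_\xi\in A_\infty$, the right hand side is bounded uniformly in $j$ by the reverse Jensen inequality. This contradicts \eqref{eqbig}, and so $\omega_\xi\notin A_\infty$.

\subsection{Proof of Theorem \ref{teo5}}

We start with (b), where we may assume that $\ve\leq\ve_0$. Fix a pole $X_0$. Let $R_m(x)$ be the dyadic cube of side length $2^{-m}$ which contains $x$, and set
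$$f_m(x)=\frac{\omega_\xi^{X_0}(R_m(x))}{|R_m(x)|},\qquad k_\xi(x)=\limsup_{m\to\infty}f_m(x).$$
Then $k_\xi=k_{a_\xi}$ a.e. As in Kakutani's theorem \cite{Ka}, we consider the functions
$$f_m(x)^{1/2}\prod_{i=0}^{m-1}\gamma(R_i(x))^{-1}.$$
In each unit dyadic cube they form a nonnegative martingale with respect to Lebesgue measure, and so they are bounded at a.e.\ point. By \eqref{eqconc}, it follows that
\begin{equation}\label{eqkak}
k_\xi(x)=0\quad\mbox{ for a.e.\ $x$ such that $\;\sum_{m\geq0}V_\xi(R_m(x))=\infty$.}
\end{equation}

By \eqref{eqZ}, (F2) and Lemma \ref{lemap}, almost every $x\notin Z$ satisfies
$$\sum_{Q\in\FF,\;\ell(Q)\leq1}b_Q^2\,\chi_{R_Q}(x)=\infty.$$
All but finitely many of the cubes which contribute to this sum satisfy $\dist(X_0,Q)\geq K\ell(Q)$. We apply \eqref{eqthird} to longer and longer partial sums over these cubes, and we use \eqref{eqV}. We find that $\sum_mV_\xi(R_m(x))=\infty$ with probability at least $1/3$. By \eqref{eqkak} and Fubini's theorem,
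$$\PP\bigl(k_\xi(x)=0\bigr)\geq\frac13\quad\mbox{ for a.e.\ $x\notin Z$.}$$

If $\xi$ and $\xi'$ differ in finitely many coordinates, then $\omega_\xi$ and $\omega_{\xi'}$ have the same null sets, by \eqref{eqres}. So $\{k_\xi=0\}$ and $\{k_{\xi'}=0\}$ agree up to a set of zero Lebesgue measure. Thus, for a.e.\ $x$, the event $\{\xi:k_\xi(x)=0\}$ is invariant modulo $\PP$-null sets under every finite change of signs. By the zero-one law, it has probability $1$ for a.e.\ $x\notin Z$. A last application of Fubini's theorem shows that almost every $a_\xi$ satisfies (b).

\medskip
We turn to (a). Use \eqref{eqZ} with $C_1=2\sqrt n+3$ in place of $C$. It suffices to show that $\omega_A(F)>0$ whenever $F$ is a compact set with $|F|>0$ on which $\sum_{\ell(Q)\leq1}b_Q^2\chi_{C_1Q}\leq M$, for some $M<\infty$. Consider the bounded open set
$$D=\{(y,t):\dist(y,F)<t<1\},$$
and let $\widetilde A$ equal $A$ in $D$ and $\Id$ elsewhere.

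If $W_Q$ meets $D$, then $\ell(Q)\leq1$ and $\dist(Q,F)\leq\ell(Q)$. If moreover $y\in Q$, then any point of $F$ nearest to $y$ lies in $C_1Q$. Hence
$$\sum_{Q:\,W_Q\cap D\neq\varnothing}b_Q^2\,\chi_Q(y)\leq M\quad\mbox{ for all $y\in\R^n$.}$$
Integrating, we see that $b\,\chi_D$ satisfies \eqref{eqdy}. So $\omega_{\widetilde A}\in A_\infty$ by Theorem \ref{teo3}. In particular, $\omega_{\widetilde A}(F)>0$, and by Fatou's theorem the function $v(X)=\omega^X_{\widetilde A}(F)$ has supremum $1$.

There is $c>0$ such that $v\leq1-c$ in $\HH\setminus D$. Indeed, if $t\leq\dist(y,F)$, then the ball $B(y,t)\subset\R^n$ misses $F$, and it has elliptic measure at least $c$ from $(y,t)$. In the region $t\geq1$, we use that $v<1$ and that $v$ tends to $0$ at infinity.

Let $\phi\in C_c(\R^n)$ satisfy $\chi_F\leq\phi\leq1$, and set $u_\phi(X)=\int\phi\,d\omega_A^X$. Both $v$ and $u_\phi$ solve the equation associated with $A$ in $D$, and $\partial D\cap\partial\HH=F$. By the maximum principle, $v\leq1-c+u_\phi$ in $D$. Letting $\phi$ decrease to $\chi_F$, we obtain
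$$v(X)\leq1-c+\omega_A^X(F)\quad\mbox{ for all $X\in\HH$.}$$
Since $\sup v=1$, this implies that $\omega_A(F)>0$, as wished.

\subsection{Proof of Theorem \ref{teo2}}

Let $b=\chi_S$, where $S$ is the set in \eqref{eqslab} with $\lambda_k=k^{-1/2}$. Then $b_Q=k^{-1/2}$ when $\ell(Q)=2^{1-k}$, and so $|Z|=0$ by \eqref{eqZ}. Theorem \ref{teo5}(b) provides a coefficient $a$, with $|a-1|\leq\ve\,\chi_S$, whose elliptic measure is singular. Comparing $a$ with the constant $1$, we get
$$\osc_qa(x,t)^2\lesssim k^{-1/q}\quad\mbox{ for $2^{1-k}<t\leq2^{2-k}$, $k\geq1$,}$$
while $\osc_qa(x,t)=0$ for $t>2$. Since $\sum_kk^{-1/q}<\infty$ for $q<1$, we conclude that $\osc_qa\in\CM$ for all such $q$.

\begin{thebibliography}{HMMTZ}

\bibitem[BES]{BES} S. Bortz, M. Egert and O. Saari, \emph{Carleson conditions for weights: the quantitative small constant case}, arXiv:2107.14217.

\bibitem[BTZ]{BTZ} S. Bortz, T. Toro and Z. Zhao, \emph{Elliptic measures for Dahlberg--Kenig--Pipher operators: asymptotically optimal estimates}, arXiv:2105.12200.

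\bibitem[Bu]{Bu} S. M. Buckley, \emph{Summation conditions on weights}, Michigan Math. J. 40 (1993), 153--170.

\bibitem[CFK]{CFK} L. Caffarelli, E. Fabes and C. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. 30 (1981), 917--924.

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem[CHMT]{CHMT} J. Cavero, S. Hofmann, J. M. Martell and T. Toro, \emph{Perturbations of elliptic operators in 1-sided chord-arc domains. Part II: non-symmetric operators and Carleson measure estimates}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1908.02268.

\bibitem[Da]{Da} B. Dahlberg, \emph{On the absolute continuity of elliptic measures}, Amer. J. Math. 108 (1986), 1119--1138.

\bibitem[DLM]{DLM} G. David, L. Li and S. Mayboroda, \emph{Carleson measure estimates for the Green function}, Arch. Ration. Mech. Anal. 243 (2022); arXiv:2102.09592.

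\bibitem[DPP]{DPP} M. Dindo\v{s}, S. Petermichl and J. Pipher, \emph{The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. 249 (2007), 372--392.

\bibitem[DSU]{DSU} M. Dindo\v{s}, E. S\"atterqvist and M. Ulmer, \emph{Perturbation theory for second order elliptic operators with BMO antisymmetric part}, Vietnam J. Math. 52 (2024).

\bibitem[DK]{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017), 417--435.

\bibitem[FKP]{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991), 65--124.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HMMTZ]{HMMTZ} S. Hofmann, J. M. Martell, S. Mayboroda, T. Toro and Z. Zhao, \emph{Uniform rectifiability and elliptic operators satisfying a Carleson measure condition}, Geom. Funct. Anal. 31 (2021); arXiv:2008.04834.

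\bibitem[Ka]{Ka} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.

\bibitem[Ke]{Ke} C. Kenig, \emph{Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS Regional Conference Series in Mathematics 83, Amer. Math. Soc., 1994.

\bibitem[KP]{KP} C. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001), 199--217.

\bibitem[MM]{MM} L. Modica and S. Mortola, \emph{Construction of a singular elliptic-harmonic measure}, Manuscripta Math. 33 (1980), 81--98.

\end{thebibliography}

\end{document}
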